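\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand{\calf}{\mathcal F}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\autf}{\Aut_\calf}
\newcommand{\outf}{\Out_\calf}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\PSp}{\mathit{PSp}}
\newcommand{\UT}{\mathit{UT}}
\newcommand{\SD}{\mathit{SD}}
\newcommand{\HS}{\textup{HS}}
\newcommand{\ON}{\textup{O'N}}
\newcommand{\Ly}{\textup{Ly}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
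\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\title[Fusion systems over small $2$-groups]
{A shorter analysis of reduced fusion systems over $2$-groups of order at
most $2^9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen, Oliver and Ventura proved that a reduced, indecomposable fusion
system over a $2$-group of order at most $2^9$ comes from a finite simple
group and is tame. Their proof is a computer search followed by a long
analysis of the groups which survive it. We keep the search, whose output we
quote, and replace the analysis by a much shorter one.
\end{abstract}

\maketitle

A saturated fusion system $\calf$ over a finite $2$-group $S$ is
\emph{realizable} if it is the fusion system $\calf_S(G)$ of a finite group
$G$ with Sylow $2$-subgroup $S$. It is \emph{tame} if $G$ can be chosen so
that $\kappa_G\colon\Out(G)\to\Out(BG^\wedge_2)$ is split surjective. It is
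\emph{reduced} if $O_2(\calf)=1$ and $O^2(\calf)=O^{2'}(\calf)=\calf$, and
\emph{indecomposable} if it is not a product of two systems over nontrivial
groups. The following two theorems are due to Andersen, Oliver and Ventura
\cite{AOV3}.

\begin{Th}\label{ThA}
If $1<|S|\le2^9$, then every reduced, indecomposable fusion system over the
$2$-group $S$ is tame and is realized by a finite simple group.
\end{Th}

\begin{proof}
The cases are assembled at the end of Section \ref{s:search}.
\end{proof}

\begin{Th}\label{ThB}
If $|S|\le2^9$, then every saturated fusion system over the $2$-group $S$ is
realizable.
\end{Th}

\begin{proof}
The reduction of such a system is a product of reduced, indecomposable
systems over subquotients of $S$. These are tame by Theorem \ref{ThA}. By
\cite[Theorems A \& C]{AOV1}, tameness passes to their product, and from
there to the original system.
\end{proof}

The proof in \cite{AOV3} is the only one we know. The extension to order
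$2^{10}$ by Burrell, Gautam, Lynd and van Beek \cite{BGLB} builds on it. That
proof starts with a machine search which leaves $55$ groups of order $2^7$,
$2^8$ or $2^9$. Earlier classification and splitting theorems apply to $35$ of
them, and Sections 3--7 and the appendix of \cite{AOV3} are mostly devoted to
the other $20$.

\emph{Our proof is not computer-free.} Theorem \ref{t:search} below is the
output of that search. We have not repeated the computation, and we do not
know how to avoid it. It is the only thing which we take from \cite{AOV3}
without proof. In particular, we check again that the tests used in the search
are valid, and we cite no lemma or proposition of that paper. What becomes
simpler is the part of the proof which has to be read, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|l|}\hline
\text{Groups}&\text{In \cite{AOV3}}&\text{Here}\\\hline
\text{abelian direct factor}&\text{four lemmas, three propositions}
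&\text{one proposition}\\
\text{class two}&\text{four separate arguments}&\text{one proposition}\\
\text{types }\HS,\ON&\text{computed automorphism groups}&\text{one cocycle}\\
\text{type }A_{12}&\text{explicit normal forms}&\text{a transfer in }H^1\\\hline
\end{array}
\]
The remaining three groups also have shorter treatments. We need neither
Wagner's theorem on subgroups of $\GL_5(2)$, nor the table of normalizers in
$\GL_6(2)$, nor the analysis of indecomposable $\F_2[A_5]$-modules.

Several ideas come from \cite{AOV3}. These include the arguments in Lemmas
\ref{l:trf}, \ref{l:mu} and \ref{l:tests}, the use of a largest essential
subgroup and of Galois conjugate Green correspondents in Section
\ref{s:factor}, the opening reductions in Sections \ref{s:two} and
\ref{s:512}, and the vector $\hat a$ and the extraspecial subgroup $X$ in
Section \ref{s:a12}. Finite groups with Sylow $2$-subgroups of type $A_{12}$
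were studied by Solomon \cite{So}, and the extensions of $(C_4)^3$ by
$\GL_3(2)$ by Alperin and O'Nan (see \cite{ON}). Reduced fusion systems over
all $2$-groups of class two have been classified by van Beek (see
\cite[\S1]{BGLB}); we do not use that result.

Section \ref{s:back} collects background on fusion systems, and Section
\ref{s:search} describes the search. Sections \ref{s:factor}--\ref{s:a12}
treat the $20$ groups. Some facts about finite groups are in an appendix.

A $2$-group is \emph{of type $G$} if it is isomorphic to a Sylow $2$-subgroup
of $G$. We write $O(G)$ for $O_{2'}(G)$, $\circ$ for a central product, and
$\UT_n(q)$ for the unitriangular group. The rank $\rk(P)$ is the largest rank
of an elementary abelian subgroup of $P$. Numbers \#$n$ refer to the Small
Groups library.

\section{Background on fusion systems}\label{s:back}

All fusion systems are saturated and over $2$-groups; we follow \cite{AKO}.
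Call $\calf$ \emph{admissible} if $O_2(\calf)=1$ and $O^2(\calf)=\calf$. The
following facts are standard.

\begin{enumerate}[(F1)]
\item $\calf$ is generated by $\autf(S)$ and the groups $O^{2'}(\autf(P))$ for
$P$ essential \cite[Proposition 1.10]{O1}. A subgroup $Q\nsg S$ is normal in
$\calf$ if it is an $\autf(P)$-invariant subgroup of $P$ whenever $P$ is
essential or $P=S$. If $S_1\cap P$ is $\autf(P)$-invariant for all these $P$,
where $|S:S_1|=2$, then $O^2(\calf)\ne\calf$ \cite[I.4.5, I.7.5]{AKO}.

\item If $A\nsg S$ and $C_S(A)\le A$, then $N_\calf(A)=\calf_S(M)$ for a finite
group $M$ with $A\nsg M$ and $C_M(A)\le A$, called the \emph{model}. Each
automorphism of $S$ preserving $N_\calf(A)$ extends to $M$
\cite[III.5.10]{AKO}.

\item The fusion system of a simple group with nonabelian Sylow $2$-subgroups,
other than $\mathit{PSU}_3(2^n)$ and $\mathit{Sz}(2^n)$, is admissible. This
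follows from \cite[Theorem A]{Go} and the focal subgroup theorem.

\item A weakly normal subsystem of $\calf$ over $S$ itself contains
$O^{2'}(\calf)$ \cite[Lemma 1.26]{AOV1}.
\end{enumerate}

\begin{Lem}\label{l:odd}
Let $Q<P\le S$, where $|P:Q|=2$ and $Q$ is $\calf$-centric. If
$\theta\in\Aut(P)$ has odd order, centralizes $Z(Q)$, and restricts to an
element of $\autf(Q)$, then $\theta\in\autf(P)$.
\end{Lem}

\begin{proof}
By the extension axiom, $\theta|_Q$ extends to some $\theta'\in\autf(P)$, which
we can take of odd order. Then $\beta=\theta^{-1}\theta'$ is the identity on
$Q$, and multiplies every element of $P\smallsetminus Q$ by the same element
of $Z(Q)$. So $\beta$ is a $2$-element commuting with $\theta$, and $\beta=1$.
\end{proof}

\begin{Lem}\label{l:trf}
Suppose that $1\ne x\in S/[S,S]$ is fixed by $\autf(S)$, and that
$\trf_P^S(x)\in P/[P,P]$ is fixed by $\autf(P)$ for each essential $P$. Then
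$O^2(\calf)\ne\calf$. The same holds for Frattini quotients in place of
abelianizations.
\end{Lem}

\begin{proof}
By (F1) and transitivity of transfer, each $\calf$-isomorphism $P\to Q$ sends
$\trf_P^S(x)$ to $\trf_Q^S(x)$. The transfer for $\calf$ \cite[I.8.4]{AKO} is
trivial on the focal subgroup. It is a product of maps $\varphi_*\trf_P^S$ with
$\varphi\in\Hom_\calf(P,S)$, an odd number of which have $P=S$. Each factor
sends $x$ to $x^{|S:P|}$, so the product does not kill $x$.
\end{proof}

For $\calf=\calf_S(G)$, let $\Out(\calf)$ be the group of automorphisms of $S$
preserving $\calf$, modulo $\autf(S)$. Restriction $\Out(G)\to\Out(\calf)$
factors as $\mu_G\kappa_G$ \cite[\S2.2]{AOV1}.

\begin{Lem}\label{l:mu}
Let $\calf=\calf_S(G)$, where $|Z(S)|=2$ and at most one essential subgroup has
noncyclic center. If $\Out(G)\to\Out(\calf)$ is onto and either injective or
trivial, then $\calf$ is tame.
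\end{Lem}

\begin{proof}
We show that $\mu_G$ is injective. By \cite[Proposition 4.2]{AOV1}, a class in
its kernel determines elements $g_P\in C_{Z(P)}(\Aut_S(P))$. The class is
trivial if there is $g\in C_{Z(S)}(\autf(S))$ with
$g_P\in gC_{Z(P)}(\autf(P))$ for each essential $P$ such that
$C_{Z(P)}(\autf(P))<C_{Z(P)}(\Aut_S(P))$. Such a $P$ has noncyclic center, so
it is unique and normal in $S$. Hence $g_P\in Z(S)$, and $g=g_P$ will do.
\end{proof}

We use the following earlier results, all of which are also used in
\cite{AOV3}.

\begin{Thm}\label{t:old}
Let $\calf$ be reduced and indecomposable over $S\ne1$.
\begin{enumerate}[\rm(a)]
\item \cite[5.2--5.4]{AOV2} If $S$ has an abelian subgroup of index two, or
$[S,S]$ is cyclic, then $S$ is dihedral, semidihedral or $C_{2^n}\wr C_2$. If
$|S|\le64$, then $S$ is one of these, or $\UT_4(2)$, or $\UT_3(4)$, or of type
$M_{12}$.

\item \cite[Theorem A, 4.2, 5.5, 5.6, 6.6]{O2} If $S$ is one of the groups in
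\textup{(a)} or in Theorem \ref{t:search}\textup{(i)}, then $\calf$ is realized
by a simple group of Lie type, an alternating group, or one of $M_{12}$,
$M_{22}$, $M_{23}$, $\textup{McL}$, $J_2$, $J_3$, $\Ly$.

\item \cite[Theorems B \& C]{O1} $S$ is not $(D_8)^3$. Nor is it
$S_1\times S_2$, where $S_1$ is $D_8$, $D_{16}$ or $\SD_{16}$, and $S_2\ne1$
contains no copy of $S_1\times S_1$.

\item \cite[Theorem C]{BMO}, \cite[4.5, 4.8]{AOV1} If $\calf$ is realized by a
simple group of Lie type, an alternating group, or one of $M_{22}$, $M_{23}$,
$\textup{McL}$, $J_2$, $J_3$, then it is tame.
\end{enumerate}
\end{Thm}

Tameness for all sporadic groups is stated in \cite{O3}, but the cases
$M_{12}$, $\Ly$, $\HS$ and $\ON$ are quoted there from \cite{AOV3}. We
therefore prove these four cases.

\section{The computer search}\label{s:search}

For $P<S$, set $T=\Out_S(P)$, $|T|=2^k$ and $\bar P=P/\Phi(P)$. Call $P$
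\emph{potentially critical} if it passes the following tests.
\begin{enumerate}[(P1)]
\item $C_S(P)\le P$, $\Aut(P)$ is not a $2$-group, and $T\cap O_2(\Out(P))=1$.
\item For $\Theta=1$, $Z(P)$ and $Z_2(P)$, no $g\in N_S(P)\smallsetminus P$
satisfies both $[g,P]\le\Theta\Phi(P)$ and $[g,\Theta]\le\Phi(P)$.
\item Either $P$ contains each $x\in Z_2(S)$ with $|[x,S]|\le2$, or $k=1$ and
$P=C_S(h)$ for an involution $h$ not centralizing $Z_2(S)$.
\item $T$ is cyclic or $Z(T)=\Omega_1(T)$, and its involutions are conjugate in
$N_{\Out(P)}(T)$. If $Z(T)$ has rank $n\ge2$, then $k\in\{n,2n,3n\}$ and
$\rk[s,\bar P]\ge n$ for $1\ne s\in Z(T)$.
\item Some $\Out(P)$-composition factor $V$ of $\bar P$ has rank at least $2k$
and, if $k\ge2$, has $\rk[s,V]\ge2$ for $1\ne s\in T$.
\end{enumerate}
Call $Q\nsg P$ \emph{semicharacteristic} if it is $O^2(\Aut(P))$-invariant. The
tests for $S$ are as follows, where $P$ runs over the potentially critical
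subgroups.
\begin{enumerate}[(S1)]
\item $S$ has no abelian subgroup of index two, and $[S,S]$ is noncyclic.
\item No nontrivial subgroup is semicharacteristic in $S$ and in every $P$.
\item $S$ is generated by $[O^2(\Aut(S)),S]$ and the groups $Q_P$, where $Q_P$
is the smallest semicharacteristic subgroup of $P$ containing $[N_S(P),P]$.
\item No $1\ne x\in S/[S,S]$ is fixed by $O^2(\Aut(S))$ and has every
$\trf^S_P(x)$ fixed by $O^2(\Aut(P))$. Likewise for Frattini quotients.
\end{enumerate}
The other conditions listed in \cite[\S2]{AOV3} are special cases of these.

\begin{Lem}\label{l:tests}
Essential subgroups are potentially critical. If $\calf$ is admissible, then
$S$ passes \textup{(S2)--(S4)}.
\end{Lem}

\begin{proof}
Let $P$ be essential, and let $H$ be strongly embedded in $G=\outf(P)$. Then
(P1) and (P2) hold because $O_2(G)=1$. Tests (P3) and (P4) are
\cite[Lemma 3.6, Proposition 3.3]{OV}. For (P5), take involutions $t\in H$ and
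$t'\notin H$. Their product has odd order, so it acts nontrivially on some
composition factor $V$. The kernel of $G$ on $V$ has odd order, since all
involutions are conjugate. The image of $G$ has a strongly embedded subgroup:
the centralizer of an involution if $G$ has $2$-rank one, and the image of
$H\ge O(G)$ otherwise. Faithful modules for such groups satisfy the bounds in
(P5) by \cite[Lemma 1.7]{OV}.

Now $\autf(P)=O^2(\autf(P))\Aut_S(P)$ if $P$ is essential or $P=S$. So (S2)
follows from (F1), and (S4) from Lemma \ref{l:trf}. Also, $Q_P$ is
$\autf(P)$-invariant, and hence contains $[O^{2'}(\autf(P)),P]$. Thus the
subgroups in (S3) generate the focal subgroup $S$ modulo $[S,S]$, and so
generate $S$.
\end{proof}

Let $W$ be the group \#1411 of order $2^7$. It is the product of normal
subgroups $V_1,V_2\cong(C_2)^5$ with $V_1\cap V_2=Z(W)=[W,W]$ of rank $3$, and
$[v_1,v_2]\ne1$ whenever $v_i\in V_i\smallsetminus Z(W)$.

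\begin{Thm}[Machine computation, {\cite[\S\S4--7]{AOV3}}]\label{t:search}
A group of order $2^7$, $2^8$ or $2^9$ which passes \textup{(S1)--(S4)} is one
of the following.
\begin{enumerate}[\rm(i)]
\item \textup{\#928, 931, 934} of order $2^7$; \textup{\#5298, 5352, 6661,
6662, 6665, 6666} of order $2^8$; $D_{16}\wr C_2$ or $\SD_{16}\wr C_2$.
\item One of $24$ products of the kinds listed in Theorem
\ref{t:old}\textup{(c)}.
\item $(C_2)^2\times S_0$, where $S_0$ is $\UT_4(2)$, $D_8\wr C_2$, or of type
$M_{12}$, $M_{12}{:}2$, $M_{22}$ or $J_2$; or $(C_2)^3\times S_0$, where $S_0$
is $\UT_4(2)$ or of type $M_{12}$.
\item $W$, $(C_2)^2\times W$, $(C_2)^2\times\UT_3(4)$,
$(C_2)^3\times\UT_3(4)$, $\UT_3(8)$, or of type $\Sp_4(4)$.
\item \textup{\#6331} of order $2^8$; \textup{\#6407070} of order $2^9$; or of
type $\PSp_6(3)$, $\HS$, $\ON$ or $A_{12}$.
\end{enumerate}
The groups in \textup{(v)} and their potentially critical subgroups are as
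described in the paragraphs marked \emph{Data} below.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{ThA}]
By Theorem \ref{t:old}(a,c) and Lemma \ref{l:tests}, either Theorem
\ref{t:old}(b) applies, or $S$ is in case (iii), (iv) or (v). Case (iii) is
excluded by Proposition \ref{p:factor}, and the two numbered groups in (v) by
Propositions \ref{p:6331} and \ref{p:640}. In the remaining cases $\calf$ is
realized by a simple group, by Propositions \ref{p:two}, \ref{p:sp6},
\ref{p:hs} and \ref{p:a12}.

Tameness follows from Theorem \ref{t:old}(d) and Proposition \ref{p:hs}, except
for $G=M_{12}$ and $G=\Ly$. In these two cases $|Z(S)|=2$, and at most one
essential subgroup has noncyclic center (\cite[3.2]{AOV2}, \cite[6.6]{O2}).
Also, $\Out(G)\to\Out(\calf)$ is bijective for $M_{12}$, and $\Out(\calf)=1$
for $\Ly$ \cite[4.3, 6.6]{O2}. So Lemma \ref{l:mu} applies.
\end{proof}

\section{$2$-Groups with an abelian direct factor}\label{s:factor}

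Let $S=A\times S_0$ be as in Theorem \ref{t:search}(iii). Then
$Z(S_0)=\gen z$ has order two and $\rk(S_0)\le4$, with rank $3$ in type
$M_{12}$. Apart from the next two cases, $\Aut(S_0)$ is a $2$-group
(\cite[3.2]{AOV2}, \cite[5.5]{OV}, \cite[A.10, proof of 4.3]{O2}).

The group $\UT_4(2)$ is $B_0\rtimes(C_2)^2$, where $B_0\cong(C_2)^4$ is a free
module and is the only abelian subgroup of order $16$. It has no automorphism
of order $7$. An involution outside $B_0$ is conjugate into the complement, and
its centralizer is $C_2\times D_8$, with Frattini subgroup $\gen z$.

In type $J_2$, we have $S_0=U\gen\theta$ with $U=\UT_3(4)$ \cite[\S4]{OV}. The
involution $\theta$ exchanges the two subgroups $A_1,A_2\cong(C_2)^4$ of $U$,
whose union contains all involutions of $U$, and $C_U(\theta)\cong Q_8$. It
acts freely on $Z(U)$ and on $U/Z(U)$, so all involutions outside $U$ are
conjugate. Hence if $V_0>\gen z$ is elementary abelian, then $C_{S_0}(V_0)$ is
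conjugate to $U$, $A_1$ or $C_2\times Q_8$. These are pairwise nonisomorphic,
so each of the three classes is $\Aut(S_0)$-invariant.

\begin{Prop}\label{p:factor}
No group in Theorem \ref{t:search}\textup{(iii)} supports an admissible fusion
system.
\end{Prop}

\begin{proof}
Suppose that $\calf$ is admissible. A central involution has trivial transfer
to each essential subgroup. So by Lemma \ref{l:trf}, $\autf(S)$ has no
nontrivial fixed point on $Z(S)/\gen z$. We may replace $A$ by
$[\autf(S),Z(S)]$. Then $A$ is $\autf(S)$-invariant, and some $3$-element (if
$|A|=4$) or $7$-element (if $|A|=8$) $\alpha\in\autf(S)$ acts irreducibly on
$A$.

\step{Step 1.} As $A$ is not normal in $\calf$, there is an essential subgroup
$P=A\times P_0$ such that $\autf(P)$ moves $A$. Choose it of largest order. By
(F1), each morphism defined on a subgroup $P_1>P$ sends $A$ to itself. So the
normalizer of $\Aut_{P_1}(P)$ in $\autf(P)$ normalizes $A$ whenever
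$P<P_1\le N_S(P)$.

Set $V=\Omega_1(Z(P))=A\times V_0$ with $V_0\le S_0$, and note that
$V_0>\gen z$. The Frattini argument for $C_{\autf(P)}(V)$ shows that
$N_S(P)\cap C_S(V)=P$, and hence $C_S(V)=P$. Let $G$ be the image of $\autf(P)$
in $\Aut(V)$, and let $T\cong N_S(P)/P$ be that of $\Aut_S(P)$. By the Frattini
argument again, $H=N_G(A)$ contains $N_G(T_1)$ for all $1\ne T_1\le T$. So $H$
is strongly embedded in $G$.

If $S_0=\UT_4(2)$, then $P$ contains $B=A\times B_0$. For otherwise there is
$x\in V_0\smallsetminus B_0$. Choose $g\in[B_0,S_0]$ not centralizing $x$. Then
$[g,P]=\gen z$, so $g$ is a transvection on $V$, and $|T|=2$ by Lemma
\ref{l:transv}. Also $z\notin\Phi(P)$, since $O_2(\outf(P))=1$. So $P_0$ is an
elementary abelian subgroup of index two in $C_{S_0}(x)$. As $g$ also
normalizes $P_0$, we get $|T|\ge4$, a contradiction.

\step{Step 2: $|A|=8$.} Here $\alpha$ centralizes $S/A$, so it normalizes $P$
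and $[\alpha,V]=A$. If $\rk(V_0)\le3$, then $T$ contains a transvection, and
$|G:H|=3$ by Lemma \ref{l:transv}. Otherwise $P=B$ and $T\cong(C_2)^2$, so
$|G:H|=5$ by (G1) in the appendix. In both cases, every $7$-element of $G$
normalizes each conjugate of $A$. Thus $\alpha$ centralizes the conjugates
other than $A$. The conjugates are therefore pairwise nonisomorphic irreducible
modules for $\gen{\alpha^G}$, and $\rk(V)\ge9$. But $\rk(V)\le7$.

\step{Step 3: $|A|=4$.} If $S_0=\UT_4(2)$, replace $P$ by its characteristic
subgroup $B$, and redefine $V$, $G$ and $T$ accordingly. It remains true that
$G$ moves $A$. Also $N=N_G(T)$ normalizes $A$, since its elements extend to
$S$.

In all cases we can choose $\alpha$ to normalize $P$, and it then centralizes
$C_V(T)/A$. This is clear if $\Aut(S_0)$ is a $2$-group, and if $P=B$, where
$C_V(T)=Z(S)$. In type $J_2$, the $S$-class of $P$ is $\autf(S)$-invariant, so
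the Frattini argument provides $\alpha$. There $C_V(T)/A$ has order at most $4$
and contains the fixed element $zA$.

Since $|N:T|$ is odd, $A$ is a direct summand of $V|_N$. Over $k=\F_4$ we have
$k\otimes A=\lambda\oplus\bar\lambda$, where $\lambda\not\cong\bar\lambda$ are
Galois conjugate one-dimensional modules with vertex $T$ and trivial source. By
Green correspondence \cite[\S3.12]{Bn}, $k\otimes V$ has a direct summand
$L\oplus\bar L$, where $L$ corresponds to $\lambda$. Moreover
$L|_T\cong k\oplus Y\cong\bar L|_T$, where $Y$ is a permutation module without
trivial summands. So $Y\oplus Y$ is a summand of $k\otimes V_0$ as a
$T$-module.

If $Y=0$, then $L\oplus\bar L\le k\otimes[\alpha,C_V(T)]=k\otimes A$, and $A$
is $G$-invariant. Hence $\dim Y=2$, $\rk(V_0)=4$, $|T|=2$, and $C_{V_0}(T)$ has
rank $2$. All involutions of $P_0$ lie in $V_0$, as $\rk(S_0)\le4$. Any other
subgroup $(C_2)^4$ of $N_{S_0}(V_0)$ would therefore meet $V_0$ in a subgroup
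of rank $3$ centralized by $T$. So $V_0$ is characteristic in its normalizer,
and hence normal in $S_0$. But then $C_{V_0}(T)\le Z(S_0)$, which has order
two.
\end{proof}

\section{Groups of class two, and two exceptional groups}\label{s:two}

Each group in Theorem \ref{t:search}(iv) is a product $S=P_1P_2$ of normal
elementary abelian subgroups with the following property. If $Z=P_1\cap P_2$,
then $|P_i/Z|=q\in\{4,8\}$, and $[x_1,x_2]\ne1$ for $x_i\in P_i\smallsetminus Z$.
In particular $Z=Z(S)$, and all involutions lie in $P_1\cup P_2$.

\begin{Prop}\label{p:two}
A reduced fusion system over a group in Theorem \ref{t:search}\textup{(iv)} is
that of $\SL_3(8)$ or $\Sp_4(4)$.
\end{Prop}

\begin{proof}
Assume only that $O_2(\calf)=1$. An essential subgroup $R\ne P_1,P_2$ would be
contained in neither $P_i$, so $\Omega_1(Z(R))=Z$. Then $S$ would stabilize the
characteristic series $1<Z<R$, contradicting $O_2(\outf(R))=1$. Each $P_i$ is
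$\autf(S)$-invariant, so by (F1) both are essential.

Let $\Gamma$ be a complement to $\Inn(S)$ in $\autf(S)$. By the extension
axiom, $\Gamma$ restricts isomorphically to a complement to $T_i=\Aut_S(P_i)$
in the normalizer of $T_i$ in $\autf(P_i)$. By Lemma \ref{l:sl2},
$L_i=O^{2'}(\autf(P_i))\cong\SL_2(q)$, and $P_i/Z_i$ is its natural module,
where $Z_i=C_{P_i}(L_i)$. Let $D_i\nsg\Gamma$ be the preimage of $L_i$. It is
cyclic of order $q-1$, and $Z_i=C_Z(D_i)$. It acts irreducibly on $Z/Z_i$,
$P_i/Z$ and $S/P_i$.

By (F1), $Z_1\cap Z_2\nsg\calf$. So $Z_1$ embeds in the irreducible module
$Z/Z_2$, and either $|Z|=q$ or $Z=Z_1\times Z_2$. In the second case $Z_1$ and
$Z_2$ are nonisomorphic irreducible $\Gamma$-modules. As $[S,S]$ covers each
$Z/Z_i$, it then equals $Z$. This leaves only $\UT_3(8)$ and the group of type
$\Sp_4(4)$.

\step{The pair $(D_1,D_2)$ is unique up to conjugacy.} The automorphisms of $S$
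normalizing $P_1$ and $P_2$ map to $\GL(P_1/Z)\times\GL(P_2/Z)$, with kernel a
$2$-group.

If $q=4$, then commutation identifies $Z$ with $(P_1/Z)\otimes(P_2/Z)$. So this
map is split surjective, and $D_1\times D_2$ is a Sylow $3$-subgroup. The $D_i$
are its two diagonal subgroups, and an involution in $\GL(P_1/Z)$ exchanges
them.

If $q=8$, then by Sylow's theorem we may assume that $D_1D_2$ is induced by
diagonal matrices. A generator of $D_1$ multiplies $P_1/Z$, $P_2/Z$ and $Z$ by
scalars $a$, $b$ and $ab$. In $\SL_2(8)$ one sees that $S/P_1$ and $Z$ are both
dual to $P_1/Z$ as $\F_2[D_1]$-modules. So $b,ab\in\{a^{-1},a^{-2},a^{-4}\}$,
which forces $b=a^{-2}$. This determines $D_1$, and by symmetry $D_2\ne D_1$.

\step{The pair determines $L_i$.} Let $n\in L_i$ be an involution inverting
$D_i$. Set $Y=[D_i,Z]$ and $X=n(Y)$, so that $P_i=Z_i\times Y\times X$. The
group $\Gamma$ normalizes $N_{L_i}(D_i)$ and $Y$, and hence $X$. In both cases
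above, $P_i/Z$ is not isomorphic to a $D_1D_2$-submodule of $Z$. So $X$ is the
only $D_1D_2$-invariant complement to $Z$ in $P_i$. By Schur's lemma, exactly
$q-1$ involutions of $\Aut(P_i)$ centralize $Z_i$, exchange $X$ and $Y$, and
invert $D_i$. They form the coset $nD_i$, which together with $T_i$ generates
$L_i$.

Thus the subsystem $\calf_0$ generated by $\Inn(S)D_1D_2$, $L_1$ and $L_2$ is
unique up to isomorphism. By (F3), all of this applies to the fusion system of
$G=\SL_3(8)$ or $\Sp_4(4)$, where $|\Gamma|=(q-1)^2$. So $\calf_0$ is always
isomorphic to $\calf_S(G)$, and in particular is saturated. It is normalized by
$\Gamma$, and together they generate $\calf$, so it is weakly normal. If
$\calf$ is reduced, then $\calf=\calf_0$ by (F4).
\end{proof}

\noindent\emph{Data.} The group \#6331 is $S=W\gen x$, where $x^2=1$, and $x$
normalizes each $V_i$ and acts nontrivially on $V_i/Z(W)$. Its potentially
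critical subgroups are $W$, the conjugates of $Q_i=V_i\gen x$, and
$R_i=N_S(Q_i)$, for $i=1,2$.

\begin{Prop}\label{p:6331}
Every fusion system over this group has $O_2(\calf)\ne1$.
\end{Prop}

\begin{proof}
Set $Z=Z(W)$. Commutation identifies $Z$ with the quotient of
$(V_1/Z)\otimes(V_2/Z)\cong M_2(\F_2)$ by a matrix of rank two, which we may
take to be $I$. Exactly one nonzero coset contains no matrix of rank one,
namely the pair of elements of order $3$. So $Z$ has a unique noncommutator
$z_0$. We show that $\gen{z_0}\nsg\calf$.

Choose $v_i\in V_i$ with $u_i=[x,v_i]\notin Z$. Then $x$ centralizes $u_1$, and
so it moves $[v_2,u_1]\in Z$. The group $S/V_i\cong D_8$ acts faithfully on
$V_i$, with center generated by $u_{3-i}$. Hence $R_i=V_i\gen{x,u_{3-i}}$ and
$Z(R_i)=C_Z(x)=Z(S)<Z$. Comparing centers shows that $W$ is characteristic in
$S$. So $\Aut(W)$ and $\Aut(S)$ fix $z_0$. So does $\autf(R_i)$, because its
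action on $Z(S)$ extends to $S$.

Suppose that $Q_i$ is essential. Since $\rk[x,V_i]\ge2$, $V_i$ is
characteristic in $Q_i$. So it suffices to show that $G=\autf(V_i)$ fixes
$z_0$. The images of $x$ and $u_{3-i}$ are not conjugate in $G$, as otherwise
$Q_i$ would be $\calf$-conjugate to $V_i\gen{u_{3-i}}\nsg S$. By (G3), $G$ has
a subgroup $G_0$ of index two with Sylow $2$-subgroup $T=\Aut_W(V_i)$. Elements
of $N_G(T)$ extend to $W$, and so fix $z_0$. If $T$ is not normal in $G_0$,
then by Lemma \ref{l:sl2}, $O^{2'}(G_0)$ has the same fixed points as some
subgroup of $N_G(T)$. In either case $G=O^{2'}(G_0)N_G(T)$ fixes $z_0$.
\end{proof}

We shall twice use the isomorphism $\Out(2^{1+6}_+)\cong\Sigma_8$. Under it,
the Frattini quotient of $2^{1+6}_+$ is the six-dimensional composition factor
of the permutation module $\F_2^8$.

\smallskip\noindent\emph{Data.} The group \#6407070 has just two potentially
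critical subgroups, of different orders. One is $P\cong2^{1+6}_+$, with
$T=S/P\cong(C_2)^2$. For $V=P/Z(P)$ we have $[T,V]=C_V(T)$ and
$\bigcap_{1\ne t\in T}[t,V]\ne1$.

\begin{Prop}\label{p:640}
Every fusion system over this group has $O_2(\calf)\ne1$.
\end{Prop}

\begin{proof}
By (F1), it suffices to show that $P$ is not essential. Otherwise, by (G1),
$G=\outf(P)\le\Sigma_8$ has order divisible by $5$, and the involutions of $T$
have a common cycle type, necessarily even. If they have no fixed points, then
all $G$-orbits have length $4$, since $8\nmid|G|$. This contradicts
$5\mid|G|$. So $T$ is conjugate to $\gen{(12)(34),(13)(24)}$ or
$\gen{(12)(34),(34)(56)}$, and $V$ is its permutation module on six points. In
the first case $[T,V]\nleq C_V(T)$. In the second, the three subgroups $[t,V]$
intersect trivially. Both contradict the data.
\end{proof}

\section{$2$-Groups of types $\PSp_6(3)$, $\HS$ and $\ON$}\label{s:512}

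\noindent\emph{Data.} In type $\PSp_6(3)$, we have $S=R\gen t$, where
$R=Q_1Q_2Q_3$ is the quotient of $(Q_8)^3$ by its diagonal central involution.
The involution $t$ exchanges $Q_1$ and $Q_2$ and centralizes $Q_3$. The
potentially critical subgroups are $R$ and $B=B_0\circ Q_3\cong2^{1+6}_+$,
where $B_0=Z(R)C_{Q_1Q_2}(t)\gen t\cong2^{1+4}_-$.

\begin{Prop}\label{p:sp6}
Every admissible fusion system over $S$ is isomorphic to that of $\PSp_6(3)$.
\end{Prop}

\begin{proof}
Both $R$ and $B$ are characteristic, so both are essential by (F1). By (F3), it
suffices to prove that $\calf$ is unique up to isomorphism.

\step{Step 1.} Set $K=\outf(B)\le\Sigma_8$. Its Sylow subgroup $T=\Out_S(B)$ is
a four-group in the first factor of
$\Out(B_0)\times\Out(Q_3)=\Sigma_5\times\Sigma_3$. Its involutions are
conjugate in $K$, so $T$ is the Klein group on a set $\Delta$ of four points.
Let $T'$, on the set $\Delta'$, be a conjugate of $T$ outside a strongly
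embedded subgroup containing $T$. If $|\Delta\cap\Delta'|\le2$, then some
involutions of $T$ and $T'$ have a product of order $2$ or $6$, against (G1).
So $K$ contains the alternating group on $\Delta\cup\{y\}$ for some point $y$.
A $3$-cycle on $\Delta$ normalizes $T$, and so comes from a $3$-element
$\eta\in\autf(S)$.

\step{Step 2.} By \cite[Lemma 7.4]{OV}, $\Out(R)\cong\Sigma_4\wr\Sigma_3$. It
acts on $R/Z(R)$ through $\Sigma_3\wr\Sigma_3$, and $\outf(R)$ embeds in this
quotient. Write $\outf(R)=O\gen t$, where $O$ is a normal $3$-subgroup. Since
$Z(S)=Z(B)$ is not normal in $\calf$, $O$ permutes the three factors
cyclically. So $E=O_3(\Sigma_3\wr\Sigma_3)\cong\F_3^3$ has a basis
$e_1,e_2,e_3$, with $e_i$ acting on $Q_i$, which $\outf(R)$ permutes as
$\Sigma_3$.

The image of $\eta$ commutes with $t$, so it is $a(e_1+e_2)+be_3$. Here
$a\ne0$, since $\eta$ acts nontrivially on $S/B$. Then $b=0$, since a $3$-cycle
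has commutator of rank two on $B/Z(B)$. The conjugates of $e_1+e_2$ span $E$.
So $O$ is a Sylow $3$-subgroup of $\Out(R)$.

The normalizer of $O$ in $\Out(R)$ is $O\rtimes(C_2)^2$. Its three classes of
involutions act on $E$ as $t$, $-1$ and $-t$, so they are not fused in
$\Out(R)$. Hence the Sylow $3$-subgroups normalized by $t$ are all conjugate
under $C_{\Out(R)}(t)$. Since $Z(R)$ is free over $S/R$, restriction is an
isomorphism $\Out(S)\to C_{\Out(R)}(t)/\gen t$ \cite[Corollary 1.3]{OV}. Thus
$\autf(R)$ is unique up to $\Aut(S)$, and it determines
$\outf(S)\cong C_O(t)\cong(C_3)^2$.

\step{Step 3.} Now $N_K(T)$, being the image of $\autf(S)$, is determined. It
has order $36$, so it contains a $3$-cycle $\sigma$ disjoint from $\Delta$. If
$\sigma$ moved $y$, then $K$ would contain $A_7$. So $y$ is the remaining
point. As $8\nmid|K|$, $K$ is intransitive, and $O^{2'}(K)$ is the alternating
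group on $\Delta\cup\{y\}$. Hence $\calf$ is determined.
\end{proof}

\noindent\emph{Data.} In types $\HS$ and $\ON$, we have $S=A\gen{s,t}$, where
$A=\gen{v_1,v_2,v_3}\cong(C_4)^3$ and
\[
v_1^s=v_2,\quad v_2^s=v_3,\quad v_3^s=v_1v_2^{-1}v_3,\quad
v_i^t=v_{4-i}^{-1},\quad t^2=1,\quad s^t=s^{-1}.
\]
Also $s^4=1$ in type $\HS$, and $s^4=v_1v_3$ in type $\ON$. Set
$c=v_1v_2^2v_3^{-1}$, $z=c^2$, $A_0=\Omega_1(A)$ and $A_1=A_0\gen c$. The
potentially critical subgroups are $P_1=A\gen{s^2,t}$, $P_3=A\gen{s^2,st}$, and
the conjugates of $P_2$, where
\[
Q=A_1\gen{s^2,t},\quad P_2=Q\gen{sv_1v_2}\quad(\HS);\qquad
P_2=Q=A_1\gen{s^2v_1,t}\quad(\ON).
\]

The next facts are read off from the presentation. The group $S/A\cong D_8$
acts faithfully on $A_0$, and each of its involutions has eight fixed points on
$A$. So $A$ is the only subgroup $(C_4)^3$ of $S$. The characteristic series
\[
A_0<A_1<A_0[A,S]<A<A\gen{s^2}<A\gen s<S
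\]
shows that $\Aut(S)$ is a $2$-group. We have $Z(S)=\gen z$ and
$Z(P_1)=C_S(Q)=\gen c$. The group $P_1/A_1$ is elementary abelian, and is the
direct product of $A/A_1$ and $Q/A_1$. Also $Q\cong C_4\circ2^{1+4}_+$.

In type $\ON$, $N_S(Q)=P_1$. In type $\HS$, $Q\nsg S$ and $Z(P_2)=\gen z$, and
$s$ acts nontrivially on both $Q/A_1$ and $A_0/\gen z$. So $Q/\gen z$ is the
only abelian subgroup of index two in $P_2/\gen z$, and $Q$ is characteristic
in $P_2$. Finally, let $\lambda\colon S\to\mathbb Z/2$ send each $v_i$ to $1$,
and $s,t$ to $0$.

\begin{Prop}\label{p:hs}
Let $G$ be $\HS$ or $\ON$, and let $S$ be of type $G$. Every admissible fusion
system over $S$ is isomorphic to $\calf_S(G)$, and is tame.
\end{Prop}

\begin{proof}
Let $\calf$ be admissible, and let $M$ be the model for $N_\calf(A)$.

\step{Step 1: $M$ is unique.} By (F1), $P_2$ is essential because $A$ is not
normal in $\calf$, and $P_3$ is essential because $\gen z$ is not. Also,
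$\autf(P_1)$ is not a $2$-group. In type $\ON$, the involutions of
$\Out_S(Q)\cong(C_2)^2$ are conjugate in $\outf(Q)$. So an automorphism of odd
order permutes them, and it extends to $P_1$. In type $\HS$, $\ker\lambda$
contains $P_2$, and meets $P_3$ in the preimage of $\Omega_1(P_3/[P_3,P_3])$,
where $P_3/[P_3,P_3]\cong C_4\times(C_2)^2$. So $P_1$ is essential by (F1).

Hence $\Gamma=\autf(A)$ induces both maximal parabolic subgroups of
$\Aut(A_0)$, and is a complement to $E=O_2(\Aut(A))\cong M_3(\F_2)$. The group
$C_E(\Aut_S(A))$ has order $4$. It is generated by $-1$ and the restriction of
the automorphism $g\mapsto gz^{\lambda(g)}$ of $S$. So by (G2), $\Gamma$ is
unique up to $\Aut(S)$. The extension class of $M$ in $H^2(\Gamma;A)$ is
determined by its restriction to $S/A$. After replacing $\calf$ by an
isomorphic system, we may thus assume that $M$ is a fixed group.

\step{Step 2: there are at most two choices for $\calf$.} Let
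$\rho\in N_M(P_1)$ have order $3$. It has no nontrivial fixed point on
$P_1/A_1$, so each nontrivial orbit, together with $1$, is a subgroup of order
$4$. Consider the cosets of $A_1$ in $P_1\smallsetminus A$ containing an
element whose square lies in $\gen c$. At most two of them lie in $tA$, since
$\{a\in A\mid a^ta\in\gen c\}$ is a subgroup containing $A_1$ but not $v_1$. So
they form at most two $\rho$-orbits. Thus $Q/A_1$ lies in the union of two
$\rho$-invariant subgroups of order $4$, and must be one of them.

Let $K$ be the centralizer of $c$ in $\outf(Q)$. It acts faithfully on $Q/Z(Q)$
as a subgroup of $\Sp_4(2)\cong\Sigma_6$. It has Sylow subgroup
$\Out_{P_1}(Q)\cong(C_2)^2$, and contains
$Y=\gen{\Out_{P_1}(Q),\rho}\cong A_4$. If $K=Y$, then all of $\autf(Q)$ extends
to $P_1$, and $A_0\nsg\calf$. So $K\cong A_5$. Up to an automorphism of
$\Sigma_6$, $Y$ is the alternating group on four points. Hence it lies in
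exactly two subgroups $A_5$, and the unique nontrivial element of
$C_{\Sigma_6}(Y)$ exchanges them. Finally, $K$ determines $\autf(P_2)$, by
Lemma \ref{l:odd} in type $\HS$. So $M$ and $K$ determine $\calf$.

\step{Step 3: the two choices are isomorphic.} The group
$\GL_3(2)\cong\mathit{PSL}_2(7)$ acts transitively on $A_0$ by affine maps. Let
$\delta\colon M/A\to A_0$ be the corresponding cocycle. A point stabilizer has
order $21$, so $\delta$ is injective on $S/A$. The automorphism
$\chi(g)=\delta(g)g$ of $M$ normalizes $S$ and $Q$, and fixes $c$. It
centralizes $Y$, because $A_0\le Q$. It is nontrivial on $Q/Z(Q)$, because
$\delta$ takes four values on $Q$ while $|A_0\cap Z(Q)|=2$. So $\chi$ exchanges
the two choices of $K$. Thus $\calf$ is unique up to isomorphism, and is
$\calf_S(G)$ by (F3).

\step{Step 4: tameness.} An automorphism of $S$ preserving $\calf$ extends to
some $\varphi\in\Aut(M)$ by (F2). Now $N_{\Aut(A)}(\Gamma)=\Gamma\times\gen{-1}$,
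and $\Aut_S(A)$ is self-normalizing in $\Gamma$. So
$\varphi|_A\in\pm\Aut_S(A)$.

Suppose that $\varphi|_A=1$, so that $\varphi$ defines a class in
$H^1(\Gamma;A)$. This group is cyclic. Indeed, $\Gamma$ is generated by a
subgroup $F$ of order $21$ and an involution $\tau$ inverting an element
$r\in F$ of order $3$. Each class contains a cocycle vanishing on $F$. Such a
cocycle is determined by its value at $\tau$, which lies in $C_A(r)\cong C_4$.
Since $\chi$ does not preserve $\calf$, its class is the unique involution in
$H^1(\Gamma;A)$, and is not a power of the class of $\varphi$. So $\varphi$ is
conjugation by an element of $A$.

Hence $|\Out(\calf)|\le2$. By \cite{At}, $|\Out(G)|=2$, and no outer
automorphism of $G$ centralizes a subgroup of order $2^9$. So
$\Out(G)\to\Out(\calf)$ is bijective. Among the essential subgroups, only $P_3$
can have noncyclic center, and Lemma \ref{l:mu} applies.
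\end{proof}

\section{$2$-Groups of type $A_{12}$}\label{s:a12}

\noindent\emph{Data.} Here $S=A\rtimes D$, where
$A=\gen{e_1,\dots,e_6}\cong(C_2)^6$, and $D=K\gen\mu\cong D_8$ permutes the
$e_i$. The group $K$ is the Klein group on $\{1,2,3,4\}$, and $\mu=(34)(56)$.
Set
\[
Q=[A,K]K\cong2^{1+4}_+,\quad N=Q\times\gen{e_5,e_6},\quad
N_1=AK,\quad N_3=N\gen\mu .
\]
The only potentially critical subgroup not containing $A$ is $N_3$.

\smallskip
Set $K'=\gen{(12)(34),\mu}$, $a_i=e_{2i-1}e_{2i}$, $z=a_1a_2$ and
$\hat a=a_1a_2a_3$. Each involution of $D$ has commutator of rank $2$ on $A$,
and $C_A(K)$ and $C_A(K')$ have rank $3$. So $A$ is the only subgroup $(C_2)^6$
of $S$. We have $[A,K']=C_A(K')=\gen{a_1,a_2,a_3}$, and the $\gen{a_i}$ are the
pairwise intersections of the three groups $[A,y]$ for $1\ne y\in K'$. An
automorphism of $A$ commuting with $K'$ therefore centralizes $[A,K']$, and
hence also $A/C_A(K')$. So $C_{\Aut(A)}(K')$ and $\Aut(S)$ are $2$-groups.

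Also $Z(N_3)=Z(S)=\gen{z,a_3}$ and $[N_1,N_1,N_1]=\gen z$. For $i=1,3$, the
group $N/\gen z$ is the only abelian subgroup of index two in $N_i/\gen z$,
since $e_1$ and $\mu$ have commutators of rank at least $2$ on it.

\begin{Prop}\label{p:a12}
Every admissible fusion system over $S$ is isomorphic to that of $A_{12}$,
$\Sp_6(2)$ or $\Omega_7(3)$.
\end{Prop}

\begin{proof}
By (F1), $N_3$ is essential, and $\calf$ is generated by $N_\calf(A)$ and
$\autf(N_3)$. By the extension axiom, $\autf(N_3)$ centralizes $Z(S)$. Hence it
normalizes $N$. Set $\Gamma=\autf(A)$. By (G2), the model for $N_\calf(A)$ is
$M=A\rtimes\Gamma$.

\step{Step 1: there are at most three possibilities for $M$.} If $\Gamma$ had a
subgroup of index two meeting $D$ in $K$, then (F1), applied to $N_1$, would
give $O^2(\calf)\ne\calf$. So $\Gamma_0=N_\Gamma(K')\cong\Sigma_4$ by (G3).
This group permutes the $a_i$, and $C_A(O^2(\Gamma_0))=\gen{\hat a}$. Since
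$\hat a\in Z(S)$ and $O_2(\calf)=1$, $\Gamma$ moves $\hat a$. Thus
$C_A(\Gamma)=1$.

Suppose that $O=O(\Gamma)\ne1$. We have $C_O(K')=1$, so the Brauer--Wielandt
formula gives $|O|=|C_O(\mu)|^3$. As
$|\GL_6(2)|=2^{15}\cdot3^4\cdot5\cdot7^2\cdot31$, we get $|O|=27$. The action
of $O^2(\Gamma_0)\cong A_4$ on $O/\Phi(O)$ forces $O\cong(C_3)^3$. So $O$ is
the base group of its normalizer $\Sigma_3\wr\Sigma_3$ in $\Aut(A)$, and
$\Gamma/O$ is one of the two subgroups $\Sigma_4$ of
$C_2\wr\Sigma_3\cong C_2\times\Sigma_4$. The preimage of one of them contains
an involution with commutator of rank $3$ on $A$, which is not allowed. So
$\Gamma\cong(C_3)^3\rtimes\Sigma_4$ is unique up to conjugacy.

Now let $O=1$. By (G4) and the order of $\GL_6(2)$, $\Gamma$ is $\Sigma_5$,
$A_6$, $\GL_3(2)$ or $A_7$. A subgroup $A_5$ containing $O^2(\Gamma_0)$ is
generated by $K'$ and one more involution. These have fixed subgroups of rank
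$3$ and $4$, so that $A_5$ fixes a nontrivial element, which must be $\hat a$.
Hence any subgroup $\Sigma_5$ or $A_6$ containing $\Gamma_0$ fixes $\hat a$.

So $\Gamma$ is $\GL_3(2)$ or $A_7$. In $A_7$, the normalizer of a
self-centralizing four-group lies in an $A_6$. In both cases, then, the orbit
of $\hat a$ has length $7$. Since $C_A(\Gamma)=1$, it generates a quotient of
the six-dimensional module $\F_2^7/\F_2$. For $A_7$ this module is irreducible.
For $\GL_3(2)$ a proper quotient would have rank $3$, and $K'$ would act on it
by transvections with center $\hat a$. But $\hat a\notin[A,\mu]$. So
$A\cong\F_2^7/\F_2$, and $M$ is determined.

\step{Step 2: a subgroup which determines $\autf(N_3)$.} Let $1\ne\nu\in\autf(N_3)$
have odd order. It centralizes $Z(N)$, in which $Z(S)$ has index two. So
$\gen\nu$ acts faithfully on $\bar N=N/Z(N)$, inside
$\Out(Q)\cong\Sigma_3\wr C_2$, and commutes there with $\mu$. Since $[\mu,Q]$
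is elementary abelian and not central, $\mu$ exchanges the two quaternion
factors of $Q$. So the image of $\gen\nu$ is the unique subgroup of order $3$
centralized by $\mu$, and it has no nontrivial fixed point on $\bar N$. In
particular $\outf(N_3)\cong\Sigma_3$.

Define $X$ by $X/\gen z=[\nu,N/\gen z]$. Then $N=X\times\gen{e_5,e_6}$, so $X$
is extraspecial. Its automorphisms which are trivial on $X/\gen z$ are inner.
Hence $X$ determines $\Inn(N)\gen{\nu|_N}$, and by Lemma \ref{l:odd} it
determines $\autf(N_3)$.

The Sylow subgroup $\Out_S(N)=\gen{e_1,\mu}$ acts faithfully on $\bar N$. So
$\outf(N)$ embeds in
$\Out(Q)\times\Aut(Z(N)/\gen z)\cong(\Sigma_3\wr C_2)\times\Sigma_3$, whose
elements of odd order commute with each other. The image of $\gen\nu$ is also
normalized by $S$, so it is normal in $\outf(N)$. Thus $X$ is
$\autf(N)$-invariant, and is normalized by $N_M(N_1)$. As $XA=N_1$ and
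$|X|=32$, it follows that $X\cap A=[A,K]$. Projection to $Q$ shows that $X$
splits over this subgroup. So $X=[A,K]K_1$ for a complement $K_1$ to $A$ in
$N_1$.

\step{Step 3: $M$ determines $\calf$.} As a $K$-module, $A$ is the sum of a
free module and the trivial module $\gen{e_5,e_6}$. So
\[
H^1(K;A)=\Hom(K,\gen{e_5,e_6}),
\]
and this group injects into $H^1(K;A/[A,K])$. Hence $X$ determines the
$A$-class of $K_1$, and conversely. If $\calf'$ has the same model and gives
the subgroup $X'$, then the two classes differ by an $N_\Gamma(K)$-invariant
element $\xi\in H^1(K;A)$.

The Sylow subgroup $D/K$ of $N_\Gamma(K)/K$ exchanges $e_5$ and $e_6$. So
$H^1(K;A)$ is projective over $N_\Gamma(K)/K$, and $\xi$ is the norm of some
$\xi_0$. Transfers to $H^1(K;A)$ from proper subgroups vanish, because
restriction on $H^1(K;\F_2)$ is onto. By the double coset formula, the transfer
of $\xi_0$ to $\Gamma$ therefore restricts to $\xi$. If $\delta$ is a cocycle
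representing it, then $g\mapsto\delta(g)g$ is an automorphism of $M$ which
normalizes $S$ and carries $X$ to $X'$. So $\calf\cong\calf'$.

There are thus at most three admissible systems over $S$. The groups $A_{12}$,
$\Sp_6(2)$ and $\Omega_7(3)$ have Sylow $2$-subgroup $S$ \cite{So}, and their
fusion systems are admissible by (F3). They are pairwise nonisomorphic, since
the normalizers of $A$ are the maximal subgroups $2^6{:}3^3{:}\Sigma_4$,
$2^6{:}\GL_3(2)$ and $2^6{:}A_7$ \cite{At}.
\end{proof}

\appendix
\section{Background on groups and modules}

\begin{enumerate}[(G1)]
\item Let $H$ be strongly embedded in $G$, and let $T\le H$ be a Sylow
$2$-subgroup. Each nontrivial $2$-subgroup lies in a unique conjugate of $H$,
and $|G:H|\equiv1\pmod{|T|}$. All involutions are conjugate, and two in
different conjugates of $H$ have a product of odd order. If $\rk(T)\ge2$, then
$O(G)\le H$. If $T$ is elementary abelian of order $q\ge4$, then
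$O^{2'}(G/O(G))\cong\SL_2(q)$ and $|G:H|=q+1$. See \cite{Be} and
\cite[\S6.4]{Sz}.

\item (Gasch\"utz) Let $E\nsg G$ be an abelian $2$-subgroup. If a Sylow
$2$-subgroup splits over $E$, then so does $G$. Two complements to $E$ with a
common Sylow $2$-subgroup $T$ are conjugate under $C_E(T)$
\cite[Proposition 1.8]{OV}.

\item Let $G$ have Sylow $2$-subgroup $D\cong D_8$, with four-subgroups $K$ and
$K'$. Either $N_G(K')$ permutes the involutions of $K'$ transitively, or $G$
has a subgroup of index two meeting $D$ in $K$. This follows from Alperin's
fusion theorem and the focal subgroup theorem.

\item \cite{GW} If $G$ has dihedral Sylow $2$-subgroups and $O(G)=1$, then $G$
is a $2$-group, or $A_7$, or lies between $\mathit{PSL}_2(q)$ and
$\mathit{P\Gamma L}_2(q)$ for some odd $q$.
\end{enumerate}

The next two lemmas are of a well known kind (compare \cite[Lemma 2.4]{BGLB}
for the first). In both, $G$ acts faithfully on an $\F_2$-vector space $V$, and
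$T$ is a Sylow $2$-subgroup of $G$.

\begin{Lem}\label{l:transv}
If $G$ contains a transvection and a strongly embedded subgroup $H$, then
$|G:H|=3$ and $|T|=2$.
\end{Lem}

\begin{proof}
Every involution is a transvection. Two transvections generate a $2$-group if
one fixes the center of the other. Take involutions $t_1\in H$ and
$t_2\notin H$, with centers $c_1$ and $c_2$. Then $t_3=t_2t_1t_2$ has center
$c_1+c_2$. Any transvection fixes one of these three vectors, and so lies in
the same conjugate of $H$ as some $t_i$. Hence $|G:H|\le3$, and (G1) finishes
the proof.
\end{proof}

\begin{Lem}\label{l:sl2}
Let $T$ be elementary abelian of order $q\in\{4,8\}$ and not normal in $G$.
Suppose that $Z\le V$ has index $q$, and that $[T,V]\le Z=C_V(t)$ for all
$1\ne t\in T$. Then $L=O^{2'}(G)\cong\SL_2(q)$, and $V/C_V(L)$ is its natural
module. In particular, $C_V(L)=C_V(D)$ for each complement $D$ to $T$ in
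$N_L(T)$.
\end{Lem}

\begin{proof}
The stabilizer in $G$ of the series $0<Z<V$ is a $2$-group, so it is $T$. Hence
$C_G(t)\le N_G(Z)\le N_G(T)$ for $1\ne t\in T$, and $N_G(T)$ is strongly
embedded. By (G1), $O(G)$ normalizes $T$, and so centralizes $L$. Thus $L$ is a
perfect central extension of $\SL_2(q)$ by a group of odd order. As the Schur
multiplier is a $2$-group, $L\cong\SL_2(q)$. Two conjugates of $T$ generate
$L$, so $|V/C_V(L)|\le q^2$. The natural module is the only nontrivial module
of at most this order on which $T$ acts quadratically.
\end{proof}

\end{document}
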